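\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\bsig}{{\boldsymbol\sigma}}
\newcommand{\bk}{{\boldsymbol\kappa}}
\newcommand{\bep}{{\boldsymbol\epsilon}}
\newcommand{\mc}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\emp}{\varnothing}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{\mathcal H}
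\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\BB}{\mathfrak B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hook}{\mathrm h}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sS}{\mathsf s}
\newcommand{\pw}{\mathsf p}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pr}{pr}

\title{Decomposition matrices of Rouquier blocks of Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a non-recursive formula for every graded decomposition number in a Rouquier block of an Ariki-Koike algebra or a cyclotomic $q$-Schur algebra in characteristic $0$. The two multipartitions need not have the same multicore, and neither need be $e$-regular. In level $2$, and in any level when $e=2$, we obtain a closed formula. For multipartitions with the same multicore we express the decomposition numbers in any characteristic in terms of those of level $1$. This proves a conjecture of Lyle.
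\end{abstract}
\maketitle

\section{Introduction}

Let $\h=\h_{r,n}(q,{\bf Q})$ be an Ariki-Koike algebra of quantum characteristic $e$ over a field of characteristic $p\geq0$, and let $\mathcal S$ be the associated cyclotomic $q$-Schur algebra. The Specht modules $S^{\bla}$ of $\h$ and the Weyl modules $\Delta^{\bla}$ of $\mathcal S$ are labelled by the $r$-multipartitions of $n$. When $p=0$, their graded composition multiplicities are the coefficients $d_{\bla\bmu}(v)$ of the canonical basis of a Fock space~\cite{Ariki,BK,SW}. These coefficients can be computed recursively, but formulas for them are rare.

For $r=1$, the main family of blocks for which a formula exists is that of the Rouquier blocks. Their decomposition numbers are sums of products of Littlewood-Richardson coefficients if $p=0$ or $p$ exceeds the weight, by work of Leclerc and Miyachi~\cite{LM}, Chuang and Tan~\cite{CT} and James, Lyle and Mathas~\cite{JLM}.

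Lyle~\cite{L:Rouquier} defined Rouquier blocks for all $r$, and they have since been studied in~\cite{Webster,MNSS,CT26}. For $r\geq2$, a block usually contains multipartitions with many different multicores. Lyle~\cite{Lyle} found a formula $g_{\bla\bmu}(v)$ for the graded decomposition numbers of a Rouquier block under three hypotheses: $\bla$ and $\bmu$ have the same multicore, $\bmu$ is $e$-regular, and either $p=0$ or every component of $\bmu$ has $e$-weight less than $p$. She conjectured that regularity is unnecessary. As far as we know, earlier formulas involving different multicores concern core blocks, blocks of small weight or the case $e=\infty$; see~\cite{L:Core,LQT,JL}. In this paper we compute the whole matrix when $p=0$, and remove the last two hypotheses when the multicores agree.

We now state the results. Write $\bla\approx\bmu$ if $\bla$ and $\bmu$ have the same size and multicore. The partitions $\la^k_i$ which form the quotient of $\bla$ are defined in Sections~\ref{SS:Abacus} and~\ref{SS:Rouq}. Put $\omega(\bla)=\sum_{k,i}(e-i+k-1)|\la^k_i|$, and for $\bla\approx\bmu$ set
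\begin{equation}\label{E:g}
g_{\bla\bmu}(v)=v^{\omega(\bla)-\omega(\bmu)}\sum\prod_{k=0}^{r-1}\prod_{i=0}^{e-1}
c^{\delta^k_i}_{\mu^k_i\gamma^k_i}\,c^{\delta^k_i}_{\alpha^k_i\beta^k_i\gamma^{k+1}_i}\,c^{\la^k_i}_{\beta^k_i(\alpha^k_{i+1})'}.
\end{equation}
The $c$'s are Littlewood-Richardson coefficients, and the sum is over all partitions $\alpha^k_i,\beta^k_i,\gamma^k_i,\delta^k_i$ with $\alpha^k_0=\alpha^k_e=\gamma^0_i=\gamma^r_i=\emp$. In Section~\ref{SS:Bar} we write down a matrix $\Theta=1+\sum_{m\in\Z}\theta_mv^m$. It is a product of $\binom r2$ matrices whose entries are constant terms of explicit expressions in skew Schur functions.

\begin{thmx}\label{T:A}
Let $\bla$ and $\bmu$ be any two multipartitions in a Rouquier block. Then
\[d_{\bla\bmu}(v)=\sum_{\btau\approx\bla}g_{\bla\btau}(v)\sP_{\btau\bmu},\qquad
\sP=1+\sum_{s\geq1}(-1)^{s-1}\sum v^{m_1+\dots+m_s}\theta_{m_1}\cdots\theta_{m_s},\]
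where the inner sum is over the integers $m_1,\dots,m_s$ with $m_1+\dots+m_s>0$ and $m_t+\dots+m_s\leq0$ for $2\leq t\leq s$. In particular, $d_{\bla\bmu}(v)=g_{\bla\bmu}(v)$ whenever $\bla\approx\bmu$.
\end{thmx}

The sum is finite, with $s$ bounded in terms of the two multicores. It is alternating, and it resembles the expansion of a Kazhdan-Lusztig polynomial over chains~\cite{Brenti}. Some complexity is unavoidable, since by~\cite{FKK} every Kazhdan-Lusztig polynomial of $\mathfrak S_r$ already occurs in a Rouquier block with $e=r$. For the Hecke algebras of type $B$, and for $e=2$, we can sum the series.

\begin{thmx}\label{T:B}
Suppose that $r=2$ or $e=2$. Then each entry of $\sP$ is a single constant term,
\[\sP_{\btau\bmu}=\frac1{\bn!}\,\CT_z\int K_N\,(\sM_N)_{\btau\bmu}\prod_{a\in N}w_a.\]
Here $\bn$ and $N$ record the difference between the multicores, the rational functions $K_N$ and $w_a$ depend only on this difference, and $(\sM_N)_{\btau\bmu}$ is a sum of products of skew Schur functions. These are all given explicitly in Section~\ref{SS:Closed}.
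\end{thmx}

When $e=r=2$ the constant term is a coefficient of a Pfaffian (Corollary~\ref{C:Pf}). Our last theorem holds over any field. Let $h_{\bla\bmu}=[\Delta^{\bla}:L^{\bmu}]$, and let $T(\bmu)$ be the set of $\btau\approx\bmu$ with $|\tau^k_i|=|\mu^k_i|$ for all $k$ and $i$.

\begin{thmx}\label{T:C}
Let $p\geq0$ be arbitrary and let $\bla\approx\bmu$ lie in a Rouquier block. Then
\[h_{\bla\bmu}=\sum_{\btau\in T(\bmu)}g_{\bla\btau}(1)\,h_{\btau\bmu}
=\sum_{\btau\in T(\bmu)}g_{\bla\btau}(1)\prod_{k=0}^{r-1}h_{\tau^{(k)}\mu^{(k)}},\]
where the last factors are decomposition numbers of $q$-Schur algebras. In particular, $h_{\bla\bmu}=g_{\bla\bmu}(1)$ if every component of $\bmu$ has $e$-weight less than $p$.
\end{thmx}

The last statement is~\cite[Conjecture~D]{Lyle}. The first equality is the higher level analogue of~\cite[Proposition~4.3]{JLM} which is asked about, and doubted, in~\cite[Section~3.6]{Lyle}.

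Our starting point is the method of~\cite{LM,JLM,Lyle}, in which monomials in the Chevalley generators add rim hooks and fix the multicore. We introduce monomials which change the multicore, show that they act by vertex operators, and use them to determine the bar involution. The vertex operators are modelled on those of Frenkel and Jing~\cite{FJ}, and the form of $\Theta$ is suggested by the integral formulas for $R$-matrices of Ding, Khoroshkin and Pakuliak~\cite{DKP}, although we use no results from those two papers.

Section~\ref{S:Back} contains background material. We describe the operators in Sections~\ref{SS:Coeffs} and~\ref{SS:Ind}, and prove Theorems~\ref{T:A}, \ref{T:B} and~\ref{T:C} in Sections~\ref{SS:Bar}, \ref{SS:Closed} and~\ref{SS:Schur} respectively. Section~\ref{SS:Open} lists what remains open.

\section{Background and definitions}\label{S:Back}

\subsection{Multipartitions and the abacus}\label{SS:Abacus}
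Fix $e\geq2$ and $r\geq1$. A multipartition $\bla=(\la^{(0)},\dots,\la^{(r-1)})$ will always come with a multicharge $\mc\in\Z^r$. The node in row $x$ and column $y$ of $\la^{(k)}$ has residue $a_k+y-x$ modulo $e$. We write $\trianglerighteq$ for the dominance order and put $\hat\bla=(\la^{(1)},\dots,\la^{(r-1)})$.

For a partition $\la$ let $\BB_a(\la)=\{\la_x-x+a\mid x\geq1\}$. The $k$th abacus of $\bla$ has beads at the positions $\BB_{a_k}(\la^{(k)})$, where position $xe+i$, for $0\le i<e$, lies in row $x$ of runner $i$. The other positions are gaps. The occupied rows of runner $i$ form a set $\BB_{b^k_i+1}(\la^k_i)$. This defines the quotient $(\la^k_i)$ and an $r\times e$ integer matrix $\bb(\bla)=(b^k_i)$, which encodes the multicharge and the multicore $\bar\bla$. Set
\[\hook(\bla)=\sum_{k,i}|\la^k_i|,\qquad \dd^k_j=b^k_j-b^k_{j-1}\quad(1\leq j\leq e-1).\]
Let $\bep^k_j$ be the matrix with $1$ in position $(k,j)$, $-1$ in position $(k,j-1)$ and $0$ elsewhere.

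A block is a class of multipartitions with the same multicharge and multiset of residues. The row sums of $\bb$ give the multicharge, and the column sums then give the residues up to adding equally many of each. Summing the positions of the beads shows that $|\bla|-e\big(\hook(\bla)+\frac12\sum(b^k_i)^2\big)$ depends only on these sums. Therefore
\begin{equation}\label{E:Block}
\text{a block is specified by the row sums of $\bb$, the column sums of $\bb$ and }\ \hook+\tfrac12\textstyle\sum(b^k_i)^2.
\end{equation}

\subsection{The Fock space and the algebras}\label{SS:Fock}
We use the conventions of~\cite{F:LLT,Lyle}. The Fock space $\F^{\mc}$ is a $U_v(\widehat{\mathfrak{sl}}_e)$-module with $\Q(v)$-basis $\{s_{\bla}\}$, and it is the tensor product of $r$ Fock spaces of level $1$. We have $f_i^{(m)}s_{\bnu}=\sum v^{N(\bnu,\bla)}s_{\bla}$, summed over the $\bla$ obtained by adding $m$ nodes of residue $i$ to $\bnu$. Each added node contributes to $N(\bnu,\bla)$ the number of addable $i$-nodes of $\bla$ above it, minus the number of removable $i$-nodes of $\bnu$ above it. Here `above' means in an earlier component, or at a larger position on the same abacus.

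There is a bar involution on $\F^{\mc}$, semilinear for $v\mapsto v^{-1}$, which is obtained from that of Uglov~\cite{Uglov} by taking $a_0\gg a_1\gg\cdots$. It has the following properties.
\begin{itemize}
\item It commutes with each $f_i^{(m)}$, preserves blocks and is unitriangular for dominance, and $\overline{s_\emp\otimes x}=s_\emp\otimes\overline x$~\cite[Section~2 and Proposition~3.1]{F:LLT}.
\item For $m\geq1$ it commutes with $B_{-m}=\sum_kv^{km}B^{(k)}_{-m}$, where $B^{(k)}_{-m}$ is the level $1$ Heisenberg operator on the $k$th factor~\cite[Proposition~5.3]{Uglov}; see also~\cite{Iijima}.
\end{itemize}
If the level $1$ Heisenberg operators are regarded as power sums, then the complete symmetric function of degree $m$ adds a horizontal strip of $m$ ribbons of length $e$ in all possible ways, with coefficient $(-v)^{-\mathrm{spin}}$, the spin being the total leg length~\cite[Theorem~6.7]{LT}.

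If $\rho$ is an $e$-core then $s_\rho=fs_\emp$ for some product $f$ of divided powers. Applying $f$ to $s_\emp\otimes x$ and using the first property gives
\begin{equation}\label{E:Core}
\overline{s_\rho\otimes x}\in s_\rho\otimes\overline x+\operatorname{span}\{s_{\bla}\mid|\la^{(0)}|<|\rho|\}.
\end{equation}
The canonical basis consists of the unique bar-invariant vectors $G(\bmu)=\sum d_{\bla\bmu}(v)s_{\bla}$ with $d_{\bla\bmu}(v)\in\delta_{\bla\bmu}+v\Z[v]$.

For the algebras $\h$ and $\mathcal S$ we refer to~\cite{DJM,Mathas}. We take $q$ to be a primitive $e$th root of unity and $Q_k=q^{a_k}$, so that the blocks of the algebras are the blocks above~\cite{LyM}. As in~\cite{Lyle}, our labels are conjugate to those of~\cite{DJM}. Thus $h_{\bla\bmu}=0$ unless $\bmu\trianglerighteq\bla$, and $[S^{\bla}:D^{\bmu}]=h_{\bla\bmu}$ for Kleshchev $\bmu$. If $p=0$, then $d_{\bla\bmu}(v)$ equals $[\Delta^{\bla}:L^{\bmu}]_v$ for all $\bmu$~\cite{SW}, and equals $[S^{\bla}:D^{\bmu}]_v$ for Kleshchev $\bmu$~\cite{Ariki,BK}.

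\subsection{Rouquier blocks}\label{SS:Rouq}
A block is Rouquier if each of its members satisfies $\hook\leq\dd^k_j+1$ for all $k$ and $j$. It is a core block if each of its members has $\hook=0$.

\begin{lemma}\label{L:Sep}
Let $B$ be a Rouquier block. There is a permutation $\pi$ of the runners such that, for $i<j$, in each abacus of each member of $B$ every bead on runner $\pi(i)$ precedes every gap on runner $\pi(j)$. Unless $B$ is a core block, we may take $\pi$ to be the identity.
\end{lemma}

\begin{proof}
Suppose that $B$ is not a core block. It suffices to prove that $\hook\leq b^k_j-b^k_i+1$ for $i<j$. This is clear for members with $\hook\geq1$, as these have all $\dd^k_j\geq0$. In particular, the column sums of $\bb$ are weakly increasing. Suppose that a member with $\hook=0$ has $x=b^k_j-b^k_i\leq-2$. Then $y=b^l_j-b^l_i\geq1$ for some $l$. Move a bead from runner $i$ to runner $j$ in abacus $k$, and from $j$ to $i$ in abacus $l$. By~\eqref{E:Block}, the new multicore belongs to a member of $B$ with $\hook=t:=y-x-2\geq1$. Hence $x+2\geq t-1$ and $y-2\geq t-1$. The first inequality gives $t=1$, and the second gives $y\geq2$ and so $t\geq2$, a contradiction.

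In a core block there are integers $c_k$ and $\beta_i$ such that all $b^k_i-c_k-\beta_i$ lie in $\{0,1\}$ for some member~\cite[Theorem~3.1]{F:Core}, and hence for every member by~\eqref{E:Block}. Let $\pi$ list the runners in increasing order of $e\beta_i+i$.
\end{proof}

In a Rouquier block we read $b^k_i$ and $\la^k_i$ from runner $\pi(i)$. This convention matters only for core blocks. Let $M=(M_0\leq\dots\leq M_{e-1})$ be a sequence of multiples of $2e$. Write $\bla^M$ for the multipartition with the same quotient as $\bla$ and with matrix $(b^k_i+M_i)$. The next lemma is a form of Scopes equivalence; compare~\cite{L:Rouquier,Webster}.

\begin{lemma}\label{L:Stretch}
If $B$ is a Rouquier block, then $s_{\bla}\mapsto s_{\bla^M}$ intertwines the bar involutions on $B$ and on the block $B^M$.
\end{lemma}

\begin{proof}
The beads are moved by the permutation $w:xe+\pi(i)\mapsto(x+M_i)e+i$ of $\Z$. Up to a translation by a multiple of $e$, this lies in the affine symmetric group. If $y<y'$ and $w(y)>w(y')$, then $y$ lies on runner $\pi(j)$ and $y'$ on runner $\pi(i)$ with $i<j$. So it never happens that $y$ is a gap and $y'$ a bead. Apply a reduced expression for $w$ one reflection at a time. Each reflection exchanges two adjacent runners, say $i-1$ and $i$, and moves only such pairs $y,y'$. Hence no member of the current block has a removable $i$-node. A suitable $f_i^{(m)}$ therefore performs the exchange with coefficient $1$, and it commutes with the bar involution.
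\end{proof}

\subsection{Symmetric functions}
We write $\sS_\la,\se_m,\sh_m,\pw_m$ for the usual symmetric functions~\cite{Mac}, and use plethystic notation in which $v$, $z$, $w$ and $u$ are single letters. Let $\Omega[A]=\sum_m\sh_m[A]$, and let $A^*$ be the result of inverting the letters of $A$. Then
\begin{equation}\label{E:Entry}
\Omega[AY]\,\sS_\mu[Y+A']=\sum_\tau\Big(\sum_\nu\sS_{\tau/\nu}[A]\,\sS_{\mu/\nu}[A']\Big)\sS_\tau[Y].
\end{equation}
We put $\xi=v+v^{-1}$, and $\CT$ denotes the constant term.

\section{Decomposition numbers}

\subsection{The coefficients $g_{\bla\bmu}(v)$}\label{SS:Coeffs}
Let $\V$ be the space with basis $\{s_{\bla}\}$ indexed by all multipartitions with all multicharges. If $B$ is any block and the differences $M_j-M_{j-1}$ are large, then $B^M$ is Rouquier. We give the span of $B$ in $\V$ the bar involution of $B^M$. By Lemma~\ref{L:Stretch}, this is independent of $M$, and on a Rouquier block it is the original involution.

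Take alphabets $X^k_i$ for $0\leq k\leq r-1$ and $0\leq i\leq e-1$, and identify
\[s_{\bla}=\varepsilon(\bla)\prod_{k,i}\sS_{\la^k_i}[X^k_i]\,|\bb(\bla)\rangle,\qquad\text{where }\varepsilon(\bla)=(-1)^{\sum_{k,i}i|\la^k_i|}.\]
With $X^k_{-1}=0$ and $Y^r_i=0$, define
\[y^k_i=X^k_i-vX^k_{i-1},\qquad Y^k_i=y^k_i+vY^{k+1}_i,\qquad
Q(\bmu)=\varepsilon(\bmu)\prod_{k,i}\sS_{\mu^k_i}[Y^k_i]\,|\bb(\bmu)\rangle.\]

\begin{lemma}\label{L:Q}
We have $Q(\bmu)=\sum_{\bla\approx\bmu}g_{\bla\bmu}(v)s_{\bla}$ and $g_{\bla\bmu}(v)\in\delta_{\bla\bmu}+v\Z[v]$.
\end{lemma}

\begin{proof}
Take $k=0,1,\dots$ in turn. Multiply $\sS_{\mu^k_i}[Y^k_i]$ by the factor $\sS_{\gamma^k_i}[Y^k_i]$ inherited from the previous step, and expand using
\[\sS_\delta[Y^k_i]=\sum c^\delta_{\alpha\beta\gamma}(-v)^{|\alpha|}v^{|\gamma|}\,\sS_{\alpha'}[X^k_{i-1}]\,\sS_\beta[X^k_i]\,\sS_\gamma[Y^{k+1}_i].\]
This gives the sum in~\eqref{E:g}. In each term $(-1)^{\sum|\alpha^k_i|}=\varepsilon(\bla)\varepsilon(\bmu)$ and $\sum|\alpha^k_i|+\sum|\gamma^k_i|=\omega(\bla)-\omega(\bmu)$. The second statement holds because $Y^k_i=X^k_i$ at $v=0$.
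\end{proof}

The $Q(\bmu)$ form a basis of $\V$. From now on we identify a linear operator with its matrix in this basis, and a bar over a matrix replaces $v$ by $v^{-1}$ in each entry. Define matrices $\Psi$ and $\sP$ by
\[\overline{Q(\bmu)}=\sum_{\btau}\Psi_{\btau\bmu}Q(\btau),\qquad G(\bmu)=\sum_{\btau}\sP_{\btau\bmu}Q(\btau),\]
where $G(\bmu)$ is the canonical basis of $\V$. An operator $F$ commutes with the bar involution if and only if $F\Psi=\Psi\overline F$. By Lemma~\ref{L:Q}, the entries of $\sP$ are polynomials, and $\sP$ is characterized by
\begin{equation}\label{E:P}
\sP=\Psi\overline{\sP},\qquad\sP\equiv1\pmod v.
\end{equation}

\subsection{Induction in the Fock space}\label{SS:Ind}
For $1\leq j\leq e-1$ let
\[f^{(s,t,j)}=f_j^{(t)}f_{j-1}^{(s)}\cdots f_1^{(s)}f_{j+1}^{(s)}\cdots f_{e-1}^{(s)}f_0^{(s)}.\]
Suppose that adding $s$ rim hooks of length $e$ to $\btau$ gives members of a Rouquier block. In our notation,~\cite[Proposition~3.5]{Lyle} states that
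\begin{equation}\label{E:Lyle}
f^{(s,s,j)}s_{\btau}=(-1)^{js}\,\se_s[Y^0_j]\,s_{\btau}.
\end{equation}

\begin{proposition}\label{P:Mult}
The matrix $\Psi$ commutes with multiplication by any symmetric function in $Y^0_0,\dots,Y^0_{e-1}$.
\end{proposition}

\begin{proof}
For $Y^0_j$ with $j\geq1$ this follows from~\eqref{E:Lyle}. In a block $B^M$ with large differences, a ribbon added on runner $i$ has leg length $e-1-i$, and a horizontal ribbon strip corresponds to a horizontal strip in each part of the quotient. So $B_{-m}$ acts as multiplication by
\[\pm\pw_m\Big[\sum_{k,i}v^{k+i+1-e}X^k_i\Big]=\pm\sum_{i=0}^{e-1}\frac{v^{m(e-i)}-v^{-m(e-i)}}{v^m-v^{-m}}\,\pw_m[Y^0_i].\]
The coefficients are non-zero and bar-invariant, so multiplication by $\pw_m[Y^0_0]$ also commutes with the bar involution.
\end{proof}

We next consider $t=s+1$. Put $\eta_j=(-1)^{j+1}$. Let $C_{ij}$ be $\xi$, $-1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger, and let $c_{ij}$ be its value at $v=1$. Set
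\[W^0_j=-Y^1_j,\qquad W^k_j=\xi Y^k_j-Y^{k-1}_j-Y^{k+1}_j\quad(k\geq1),\]
and $\dd^{-1}_j=0$, $\bep^{-1}_j=0$. Suppose that each entry of $\bk=(\kappa_0,\dots,\kappa_{r-1})$ is $0$ or a power of $v$. Define the vertex operator $V_j(\bk;z)$ by
\begin{equation}\label{E:V}
V_j(\bk;z)\,\varphi|\bb\rangle=\prod_k(\eta_j\kappa_kz)^{\dd^k_j-\dd^{k-1}_j}\;\Omega\Big[z\sum_k\kappa_kW^k_j\Big]\,\varphi'\,\Big|\bb+\sum_k(\bep^k_j-\bep^{k-1}_j)\Big\rangle.
\end{equation}
Here $k$ runs over the support of $\bk$, the numbers $\dd^k_j$ are those of $\bb$, and $\varphi'$ is obtained from $\varphi$ by substituting $Y^k_i-C_{ij}/(\kappa_kz)$ for $Y^k_i$, for these $k$ and all $0\leq i\leq e-1$.

For $0\leq l\leq m\leq r-1$, let $\sL_{m,l}(z)=v^{m-2l}V_j(\bk;z)$, where $\kappa_k=v^{-k}$ for $k\leq l$, $\kappa_k=v^{k-2l}$ for $l\leq k\leq m$, and $\kappa_k=0$ for $k>m$. Put
\[F_j(z)=\sum_{m=0}^{r-1}\sL_{m,0}(z),\qquad\text{so that}\qquad\overline{F_j}(z)=\sum_{m=0}^{r-1}\sL_{m,m}(z).\]

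\begin{proposition}\label{P:F}
For $1\leq j\leq e-1$ we have $F_j(z)\Psi=\Psi\overline{F_j}(z)$.
\end{proposition}

\begin{proof}
Fix a block $B$ and $s_0\in\Z$. Take $M$ with large differences and put $s=s_0+M_j-M_{j-1}$. We show that $\eta_j^{s-1}f^{(s,s+1,j)}$ acts on $B^M$ as the coefficient of $z^{s-1}$ in $F_j(z)$. This suffices, because replacing $B$ by $B^M$ multiplies $F_j(z)$ by $z^{M_j-M_{j-1}}$. By~\eqref{E:Block}, the target block is $(B')^M$ for some $B'$ independent of $M$. We call a quantity bounded if it is bounded independently of $M$.

\emph{Distribution among the components.} In one component, let $A_i$ be the set of occupied rows of runner $i$, so that $A_{i-1}$ and $A_{i-1}\pm1$ are contained in $A_i$. Suppose that $f_0^{(s)}$ moves beads of this component out of a set $H$ of rows. At each later step except the last, the component has at most $|H|$ addable nodes of the relevant residue. Hence component $k$ receives the same number $s_k$ of nodes at all of these steps, and some number $s_k+t_k$ at the last step, where $\sum t_k=1$. Its matrix changes by $t_k\bep^k_j$ and its $e$-weight by $s_k-t_k(\dd^k_j+t_k)$. Both changes are bounded and $s_k\geq0$, so $t_k\geq0$. Thus $t_m=1$ for one $m$, while $t_k=0$ and $s_k$ is bounded for $k\neq m$. The number $n=\dd^m_j+1-s_m$ is also bounded.

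For $k<l$, the nodes of component $k$ contribute $s_l(1-t_k)+t_l(s_k-\dd^k_j)$ to the exponent of $v$ through the nodes added to component $l$. The total contribution from pairs of components is therefore
\begin{equation}\label{E:Cross}
\sum_{k<m}\big((k+1)s_k-\dd^k_j\big)+ms_m+\sum_{k>m}(k-1)s_k.
\end{equation}
On a component $k\neq m$, the level $1$ action is multiplication by $\eta_j^{s_k}\sh_{s_k}[-y^k_j]$, by~\eqref{E:Lyle}.

\emph{The component $m$.} Let $E=A_j\setminus(A_{j-1}-1)$, a set of size $\dd^m_j+1$. The steps before the last can be carried out precisely when $H\subseteq E$. Put $N=E\setminus H$, so that $|N|=n$. For $y\in H$, the step $f_0$ counts the rows $x>y$ in $A_{e-1}\setminus((A_0-1)\cup H)$. The step $f_i$ subtracts those in $A_i\setminus A_{i-1}$ if $i>j$, and those in $(A_i\setminus A_{i-1})-1$ if $0<i<j$. So these steps contribute the exponent $\#\{(y,x)\in H\times N\mid y<x\}$. They leave runners $j$ and $j-1$ occupied in the rows
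\[J=(A_{j-1}-1)\cup N\qquad\text{and}\qquad J'=A_{j-1}\cup(H+1)=(A_j\setminus N)+1\]
respectively, and the other runners unchanged.

The final multipartition has no addable $j$-nodes. So the last step moves all the beads in $T=J'\setminus J$, and we need $|T|=s_m+1$. Equivalently, $R=J\setminus J'$ must have size $n$. A maximal interval $[y,y']$ of $N$ contributes to $R$ the rows $y+1,\dots,y'$, together with $y$ if $y-1\notin A_j$, and together with $y'+1$ if $y'+1\in A_{j-1}-1$. As $n$ is bounded, these two conditions cannot both hold. So each interval satisfies exactly one of them. The intervals of the first kind remove a vertical strip from $\la^m_j$, and those of the second kind remove a horizontal strip from $\la^m_{j-1}$. Each pair of strips of total size $n$ arises once.

Write $A_{<x}$ for the number of elements of a set $A$ which are less than $x$. If $x\in R$, then $x\notin A_{j-1}$ and $x-1\notin H$, and comparing $J'$ with $J$ gives
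\[T_{<x}=H_{<x}+1+R_{<x}-N_{<x}.\]
The last step contributes the exponent $-\sum_{x\in R}T_{<x}$. The $t$th element $x$ of $R$ corresponds to the $t$th element of $N$, which is $x$ in an interval of the first kind and $x-1$ in one of the second. Their joint contribution to the exponent is $-1$ in the first case and $0$ in the second.

Taking the signs $\varepsilon$ into account, the action on component $m$ is $\eta_j^n$ times the coefficient of $w^n$ in the substitution $X^m_j\mapsto X^m_j-v^{-1}w$, $X^m_{j-1}\mapsto X^m_{j-1}+w$. This is the substitution $y^m_i\mapsto y^m_i-C_{ij}w$.

\emph{Summation.} Multiply by $(\eta_jz)^{s-1}$, include~\eqref{E:Cross} and sum over the $s_k$. We obtain the substitution with $w=v^{-m}/z$, followed by multiplication by
\[v^{m-\sum_{k<m}\dd^k_j}\,(\eta_jv^mz)^{\dd^m_j}\;\Omega\Big[-z\sum_{k<m}v^{k+1}y^k_j-z\sum_{k>m}v^{k-1}y^k_j\Big].\]
The argument of $\Omega$ is $z\sum_{k\leq m}v^kW^k_j$, and the substitution sends $Y^k_i$ to $Y^k_i-C_{ij}v^{-k}/z$ for $k\leq m$ and fixes it for $k>m$. This operator is $\sL_{m,0}(z)$.
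\end{proof}

\subsection{The bar involution}\label{SS:Bar}
The last two propositions determine $\Psi$. Let $r\geq2$, and let $\hat\Psi$ be the matrix $\Psi$ for the components $1,\dots,r-1$, extended so that it fixes row $0$ of $\bb$ and commutes with the functions of the $Y^0_i$. Say that an operator has degree $\beta\in\Z^{e-1}$ if it changes row $0$ of $\bb$ as $-\sum\beta_j\bep^0_j$ does.

\begin{lemma}\label{L:Unique}
Let $\Theta$ be a block-preserving operator on $\V$, defined over some extension of $\Q(v)$. Suppose that $\Theta$ commutes with the functions of the $Y^0_i$, that $\Theta-\hat\Psi$ is a sum of operators of non-zero degrees $\beta\geq0$, and that $F_j(z)\Theta=\Theta\overline{F_j}(z)$ for all $j$. Then $\Theta=\Psi$. If $r=1$ then $\Psi=1$.
\end{lemma}

\begin{proof}
We first check that $\Psi$ has these properties. If $\mu^{(0)}$ is a core $\rho$, then $Q(\bmu)=s_\rho\otimes Q(\hat\bmu)$. By~\eqref{E:Core}, every term of $(\Psi-\hat\Psi)Q(\bmu)$ has a smaller core in component $0$, and this holds in $B^M$ for all $M$ with large differences. In degree $\beta$, the size of that core changes by $-e\sum\beta_j(M_j-M_{j-1})$ plus a constant. So $\beta\geq0$ and $\beta\neq0$. Proposition~\ref{P:Mult} extends this to all $\bmu$. It also shows that $\Psi=1$ when $r=1$.

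Now suppose that $U=\Theta-\Psi$ is non-zero, and let $U_\beta$ be a non-zero component with $\sum\beta_i$ minimal. Then $\beta\neq0$, so we can choose $j$ with $c=\sum_ic_{ij}\beta_i>0$. The only term of $F_j(z)$ or $\overline{F_j}(z)$ which changes row $0$ is $\sL_{0,0}(z)$. By minimality, it commutes with $U_\beta$. Let $x=\varphi|\bb\rangle$, where $\varphi$ does not involve the $Y^0_i$. Then $U_\beta\sL_{0,0}(z)x$ contains no power of $z$ below $z^{\dd^0_j}$. On the other hand,
\[\sL_{0,0}(z)U_\beta x=\pm z^{\dd^0_j-c}\,\Omega[-zY^1_j]\,x'(z^{-1}),\]
where $x'$ is a polynomial whose constant term is $U_\beta x$ with $\bb$ shifted. Multiplying by $\Omega[zY^1_j]$, we find that $x'(z^{-1})$ involves only positive powers of $z$. Hence $U_\beta x=0$. As $U_\beta$ commutes with the functions of the $Y^0_i$, it is zero, a contradiction.
\end{proof}

For $1\leq l\leq m\leq r-1$ define
\[S^{l,m}_i(w)=v^{l+m}w^2V_i(\bk;w),\qquad\text{where $\kappa_k=v^k$ for $l\leq k\leq m$ and $\kappa_k=0$ otherwise.}\]
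The normally ordered product of several operators~\eqref{E:V} is formed by taking all the exponents from the initial $\bb$, and making all the substitutions before any multiplication. Its entries are Laurent polynomials, given by~\eqref{E:Entry}. The ordinary product is the normally ordered product times one scalar series for each pair of factors, called their contraction. Put
\[\phi_{ji}(z,w)=(\eta_jz)^{c_{ij}}\,\Omega[-C_{ij}w/z]=
\begin{cases}(z-vw)(z-v^{-1}w),&i=j,\\ \eta_j/(z-w),&|i-j|=1,\\ 1,&\text{otherwise.}\end{cases}\]
This rational function is homogeneous, and $\phi_{ji}(z,w)=\phi_{ij}(w,z)$.

\begin{lemma}\label{L:Contract}
The contraction in $V_j(\bk;z)S^{l,m}_i(w)$ is the expansion in $w/z$ of
\[\frac{\phi_{ji}(\kappa_lz,v^{l-1}w)\,\phi_{ji}(\kappa_mz,v^{m+1}w)}{\phi_{ji}(\kappa_{l-1}z,v^lw)\,\phi_{ji}(\kappa_{m+1}z,v^mw)},\]
where factors with $\kappa_k=0$ or $k=r$ are omitted. If $\bk$ has support $\{0,\dots,n\}$, then the contraction in $S^{l,m}_i(w)V_j(\bk;z)$ is the expansion in $z/w$ of the same function.
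\end{lemma}

\begin{proof}
We have $\sum_{k=l}^mv^kW^k_i=-v^lY^{l-1}_i+v^{l-1}Y^l_i+v^{m+1}Y^m_i-v^mY^{m+1}_i$. Also $S^{l,m}_i$ changes $\dd^k_j-\dd^{k-1}_j$ by $-c_{ij},c_{ij},c_{ij},-c_{ij}$ for $k=l-1,l,m,m+1$ respectively, the middle two being added if $l=m$. This gives the first statement.

The matrix expressing the $W^k_j$ in terms of the $Y^k_j$ is symmetric. So in the other order we obtain the $\Omega$-parts of $\phi_{ij}(v^{l-1}w,\kappa_lz)$ and of the three analogous factors. The shift of $\bb$ by $\bep^n_j$ contributes the $c_{ij}$th power of $(\eta_iv^lw)^{-1}$ if $n=l-1$, of $v^{-1}$ if $l\leq n<m$, of $\eta_iv^mw$ if $n=m$, and of $1$ otherwise. In each case this is the product of the remaining parts of those factors.
\end{proof}

In particular, the contraction in $S^{l,m}_i(z)S^{l,m}_j(w)$ is $v^{(l+m)c_{ij}}\phi_{ij}(z,vw)\phi_{ij}(z,v^{-1}w)$. So the entries of a product of these operators are rational functions, independent of the order of the factors, whose only poles away from $0$ and $\infty$ are at $z=v^{\pm1}w$. For real $v>1$ define
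\begin{equation}\label{E:Theta}
\begin{gathered}
\Theta_{l,m}=\sum_{n\geq0}\frac{(v-v^{-1})^n}{n!}\sum_{i_1,\dots,i_n=1}^{e-1}\oint S^{l,m}_{i_1}(w_1)\cdots S^{l,m}_{i_n}(w_n),\\
\Theta=\Theta_{1,1}\,(\Theta_{1,2}\Theta_{2,2})\cdots(\Theta_{1,r-1}\Theta_{2,r-1}\cdots\Theta_{r-1,r-1}),
\end{gathered}
\end{equation}
where $\oint$ is the mean value of the rational function on the torus $|w_1|=\dots=|w_n|=1$. Equivalently, we expand in powers of $v^{-1}$ and take the constant term in the $w_s$, so the entries lie in $\Q((v^{-1}))$. Each entry receives contributions from only one $n$. An entry of the integrand is homogeneous, and its degree is the change in $\hook+\frac12\sum(b^k_i)^2$. Hence $\Theta_{l,m}$ preserves blocks.

\begin{theorem}\label{T:Bar}
We have $\Psi=\Theta$.
\end{theorem}

\begin{proof}
We use induction on $r$ and Lemma~\ref{L:Unique}. No $S^{l,m}_i$ involves a substitution for $Y^0_{i'}$, and the part of $\Theta$ of degree $0$ is obtained by deleting the factors $\Theta_{1,m}$. So we need only prove that $F_j(z)\Theta=\Theta\overline{F_j}(z)$.

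Fix $j$, $l$ and $m$. By Lemma~\ref{L:Contract}, the contractions of $S^{l,m}_i$ with $\sL_{n,n}$ for $l-1\neq n<m$, and with $\sL_{n,0}$ for $n>m$, are constants. So $\Theta_{l,m}$ commutes with these operators. We claim that
\begin{equation}\label{E:Step}
(\sL_{l-1,l-1}+\sL_{m,l-1})\,\Theta_{l,m}=\Theta_{l,m}\,(\sL_{l-1,l-1}+\sL_{m,l}).
\end{equation}
Given this, move the factors of $\Theta$ past $\overline{F_j}(z)$, starting with the rightmost. For $m=r-1,\dots,1$ in turn, the term $\sL_{m,m}$ is changed into $\sL_{m,m-1},\dots,\sL_{m,0}$, and the result is $F_j(z)$.

To prove the claim, put $z'=v^{1-2l}z$. Up to constants, the contractions of $S^{l,m}_i(w)$ with $\sL_{l-1,l-1}$, $\sL_{m,l-1}$ and $\sL_{m,l}$ are respectively
\[\phi_{ji}(z',w)^{-1},\qquad\phi_{ji}(v^2z',w),\qquad\phi_{ji}(v^{-2}z',w).\]
Insert $\sL_{l-1,l-1}(z)$ into the integrand of $\Theta_{l,m}$, and extract a coefficient of $z$ by integrating over a circle. A large circle gives $\sL_{l-1,l-1}\Theta_{l,m}$ and a small one gives $\Theta_{l,m}\sL_{l-1,l-1}$. For distinct $w_1,\dots,w_n$, the poles between the circles are simple and lie at $z'=v^{\mp1}w_s$, where $i_s=j$. The product $\sL_{l-1,l-1}(z)S^{l,m}_j(w)$ is $v^{m-2l+1}w^2/\phi_{jj}(z',w)$ times the normally ordered product of the two operators $V_j$, and
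\begin{equation}\label{E:Res}
\frac{(v-v^{-1})\,w^2}{\phi_{jj}(z',w)}\,\frac{dz'}{z'}\quad\text{has residue $-v$ at $z'=v^{-1}w$ and residue $v^{-1}$ at $z'=vw$.}
\end{equation}
So the first residue replaces this pair of factors by $-\sL_{m,l-1}(z)$, to be integrated over $|z'|=v^{-1}$. The second replaces it by $\sL_{m,l}(z)$, to be integrated over $|z'|=v$. The sum over $s$ turns $1/n!$ into $1/(n-1)!$. The poles of the first new integrand lie on $|z'|=v^{-2}$, inside its contour, so it gives $-\sL_{m,l-1}\Theta_{l,m}$. Those of the second lie on $|z'|=v^2$, outside its contour, so it gives $\Theta_{l,m}\sL_{m,l}$. This proves~\eqref{E:Step}.
\end{proof}

If $\btau$ and $\bmu$ lie in the same block, there are unique integers $n^k_i$ such that
\begin{equation}\label{E:n}
\bb(\btau)=\bb(\bmu)+\sum_{k=1}^{r-1}\sum_{i=1}^{e-1}n^k_i(\bep^k_i-\bep^{k-1}_i).
\end{equation}
By~\eqref{E:Theta}, the $(\btau,\bmu)$-entry of $\Theta-1$ is zero unless $\bn=(n^k_i)$ is non-negative and non-zero.

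\begin{proof}[Proof of Theorem~\ref{T:A}]
The first formula follows from Lemmas~\ref{L:Stretch} and~\ref{L:Q} and the definition of $\sP$. By Theorem~\ref{T:Bar}, the entries of $A=\Theta-1$ are Laurent polynomials, and~\eqref{E:P} gives $A\overline{\sP}=(\sP-1)-(\overline{\sP}-1)$. Separating the positive powers of $v$ from the others, we get
\[\sP=1+[A\overline{\sP}]_{>0},\qquad\overline{\sP}=1-[A\overline{\sP}]_{\leq0}.\]
Substituting the second equation repeatedly into the first gives the stated series. Only terms with $s\leq\sum n^k_i$ contribute to $\sP_{\btau\bmu}$. In particular $\sP_{\btau\bmu}=\delta_{\btau\bmu}$ if $\btau\approx\bmu$.
\end{proof}

For $e=2$ there is a second expression for $\Psi$, which we shall need below. Put $S_k(w)=S^{k,k}_1(v^{-k}w)$. The contraction in $S_k(z)S_{k\pm1}(w)$ is $\phi_{11}(z,w)^{-1}$, and the other contractions among the $S_k$ are symmetric polynomials.

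\begin{proposition}\label{P:e2}
Let $e=2$. For $0<v<1$ we have
\[\Psi=\sum_{n\geq0}\frac{(v-v^{-1})^n}{n!}\sum_{k_1,\dots,k_n=1}^{r-1}\oint S_{k_1}(w_1)\cdots S_{k_n}(w_n).\]
\end{proposition}

\begin{proof}
Call the right-hand side $\Theta'$, and regard its entries as lying in $\Q((v))$. As before, it is enough to prove that $F_1(z)\Theta'=\Theta'\overline{F_1}(z)$. By Lemma~\ref{L:Contract}, the only contraction of $\sL_{m,0}(z)$ which has poles is $\phi_{11}(v^mz,w)^{-1}$, with $S_{m+1}(w)$. Insert $\sL_{m,0}(z)$ into the integrand. Let $I_m$ be the series whose coefficients are extracted on the circle $|z|=v^{-m}$, and put $I_r=0$. In passing from a large circle to this one we cross only the poles $z=v^{-m-1}w_s$. So~\eqref{E:Res} gives $\sL_{m,0}\Theta'=I_m-I_{m+1}$, and hence $F_1\Theta'=I_0$.

Similarly, define $I'_m$ using $\sL_{m,m}(z)$ and the circle $|z|=v^m$. Starting from a small circle gives $\Theta'\sL_{m,m}=I'_m-I'_{m+1}$. So $\Theta'\overline{F_1}=I'_0=I_0$.
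\end{proof}

\subsection{A closed formula when $r=2$ or $e=2$}\label{SS:Closed}
Assume that $r=2$ or $e=2$. Then the pairs $(k,i)$ with $1\leq k\leq r-1$ and $1\leq i\leq e-1$, which we call cells, form a path. Given $\bn\geq0$, let $N$ be a set with $n^k_i$ elements assigned to the cell $(k,i)$, and put $\bn!=\prod n^k_i!$. Join $a,c\in N$ by an edge, written $a\sim c$, if their cells are adjacent. For $a\in N$ take variables $z_a$ and $u_a$, and set
\[x_a=u_a+u_a^{-1},\qquad t_{ac}=z_a/z_c+z_c/z_a,\qquad\int_a\varphi=\CT_{u_a}(1-u_a^2)\varphi.\]
We write $\int$ for the result of applying every $\int_a$. Define
\[w_a=\prod_{c\sim a}\frac1{t_{ac}-x_a},\]
expanded in the $z_a/z_c$ if $r=2$ and in the $z_c/z_a$ if $e=2$.

Let $Z^k_i=\sum z_a$ and $U^k_i=\sum z_ax_a$, summed over the elements in the cell $(k,i)$; these are zero if $(k,i)$ is not a cell. Let $\Delta_N$ be the product of
\[(z_az_c)^{-2}\prod_{\pm,\pm}(z_au_a^{\pm1}-z_cu_c^{\pm1})\]
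over the unordered pairs $\{a,c\}$ lying in a common cell. For $a$ in the cell $(k,i)$, put $\eta_a=\eta_i$ and $\delta_a=\dd^k_i-\dd^{k-1}_i$. The matrix $\sM_N$ has $(\btau,\bmu)$-entry zero unless~\eqref{E:n} holds, and then
\begin{multline*}
(\sM_N)_{\btau\bmu}=\varepsilon(\btau)\varepsilon(\bmu)\,\Delta_N\prod_{a\in N}\eta_a^{\delta_a(\bmu)}z_a^{(\delta_a(\bmu)+\delta_a(\btau))/2}\\
\times\prod_{k=0}^{r-1}\prod_{i=0}^{e-1}\sum_\nu\sS_{\tau^k_i/\nu}\big[U^k_i-Z^{k-1}_i-Z^{k+1}_i\big]\;\sS_{\mu^k_i/\nu}\big[(Z^k_{i-1}+Z^k_{i+1}-U^k_i)^*\big].
\end{multline*}
Finally, summing over all orderings $a_1,\dots,a_n$ of $N$, let
\[R_N=\sum\frac{\prod_{s<s',\,a_s\sim a_{s'}}(t_{a_sa_{s'}}-x_{a_s})}{(\xi-x_{a_1})(x_{a_1}-x_{a_2})\cdots(x_{a_{n-1}}-x_{a_n})}.\]
Let $R'_N$ be the same sum with $x_{a_{s'}}$ in place of $x_{a_s}$ in the numerator, and put $R_\emptyset=R'_\emptyset=1$. The kernel in Theorem~\ref{T:B} is
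\[K_N=R_N\quad\text{if }r=2,\qquad K_N=R'_N\quad\text{if }e=2,\]
expanded in powers of $v$. The theorem applies to $\btau$ and $\bmu$ satisfying~\eqref{E:n} with $\bn\geq0$; the other entries of $\sP$ are zero. We shall see that $K_N$ has no poles at $x_a=x_c$ and that the constant term makes sense.

By~\eqref{E:Entry}, $\sM_N$ is a vertex operator, and at $u_a=v$ we have $\sM_{\{a\}}=S^{k,k}_i(v^{-k}z_a)$. Computing contractions gives
\begin{equation}\label{E:MM}
\sM_J\sM_{J'}=\sM_{J\sqcup J'}\prod_{a\in J,\ c\in J',\ a\sim c}\zeta_{ac},\qquad
\zeta_{ac}=\begin{cases}(t_{ac}-x_c)^{-1},&r=2,\\(t_{ac}-x_a)^{-1},&e=2,\end{cases}
\end{equation}
expanded in $z_c/z_a$.

\begin{lemma}\label{L:R}
There are polynomials $A_H$ in $\xi$, the $x_a$ and the $t_{ac}$, where $a,c\in H$, such that
\begin{equation}\label{E:R}
R_N=\sum_{H\subseteq N}A_H\,\frac{\prod_{\text{\rm edges }\{a,c\}\not\subseteq H}(t_{ac}-\xi)}{\prod_{a\in N\setminus H}(\xi-x_a)}\qquad\text{for every }N.
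\end{equation}
\end{lemma}

\begin{proof}
Put $A_\emptyset=1$, and choose $A_N$ recursively so that the right-hand side vanishes at $\xi=\infty$. Call this side $\tilde R_N$. Its poles in $\xi$ are simple, and its residue at $\xi=x_a$ is $\prod_{c\sim a}(t_{ac}-x_a)\,\tilde R_{N\setminus a}|_{\xi=x_a}$. Expanding in partial fractions and using induction gives $\tilde R_N=R_N$.
\end{proof}

Let $H\subseteq N$, and let $\varphi$ be a Laurent polynomial in the $z_a$ and a polynomial in the $x_a$. Define
\[\langle\varphi\rangle^N_H=\CT_z\Big(\prod_{a\in H}\int_a\Big)\varphi\,\sM_N\prod_{a\in H}w_a,\qquad\text{with $x_a=\xi$ for $a\notin H$,}\]
and put $\langle\varphi\rangle_N=\langle\varphi\rangle^N_N$. To interpret an entry, write it as a finite sum of products with one factor for each cell, integrate within each cell, and multiply the resulting series in $z$.

\begin{lemma}\label{L:Finite}
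Each monomial in $z$ receives only finitely many contributions in this product.
\end{lemma}

\begin{proof}
We treat $r=2$; for $e=2$ invert the $z_a$. Consider the elements of $H$ in one cell. Let $U$ be the alphabet of their letters $z_au_a^{\pm1}$, and let $Z$ be the alphabet of the $z_c$ in the adjacent cells. Up to a monomial, $\prod w_a=\sum_\la\sS_\la[U]\sS_\la[Z^*]$. The product $\Delta_N\prod(1-u_a^2)$ is divisible by the Vandermonde determinant of $U$, which turns $\sS_\la[U]$ into an alternant with exponents $\la_s+O(1)$. Taking the constant term in $u_a$ forces the exponents of $z_au_a$ and $z_au_a^{-1}$ to differ by $O(1)$.

Hence each surviving monomial has the following property, with $\ell=\la_1$. The exponents in the cell lie between $-O(1)$ and $2\ell+O(1)$, and the largest is $2\ell+O(1)$. The exponents in the adjacent cells lie between $-\ell-O(1)$ and $O(1)$, and all others are bounded. We call a series with this property admissible. In a product of admissible series, one for each cell, a contribution to a given monomial satisfies $2\ell_C\leq\ell_{C-1}+\ell_{C+1}+O(1)$ for every cell $C$, where $\ell=0$ beyond the ends of the path. This bounds all the $\ell_C$.
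\end{proof}

The product of admissible series is multilinear over the Laurent polynomials in $z$. We extend the brackets termwise to Laurent series in $v$ or in $v^{-1}$, and indicate the expansion used by $+$ or $-$ respectively.

\begin{proposition}\label{P:Jump}
The entries of $\langle R_N\rangle_N^+$ are polynomials in $v$, divisible by $v$ if $N\neq\emptyset$, and
\[\langle R_N\rangle^+_N=\sum_{J\subseteq N}(v-v^{-1})^{|J|}\Big\langle\frac{R_{N\setminus J}}{\prod_{\text{\rm edges }\{a,c\}\subseteq J}(t_{ac}-\xi)}\Big\rangle^{N,-}_{N\setminus J}.\]
\end{proposition}

\begin{proof}
Again we treat $r=2$ and invert the $z_a$ for $e=2$. The integral of $(u^n-u^{-n})/(u-u^{-1})$, for $n\geq1$, against the $\pm$ expansion of $1/(\xi-x)$ is $v^{\pm n}$. So for $\varphi$ polynomial in $x_a$ we have, coefficientwise in $z$,
\begin{equation}\label{E:Jump}
\int_a^+\frac{\varphi w_a}{\xi-x_a}=\int_a^-\frac{\varphi w_a}{\xi-x_a}+(v-v^{-1})(\varphi w_a)|_{x_a=\xi}.
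\end{equation}
Multiply by $E_a=\prod_{c\sim a}(1-vz_a/z_c)$. Since
\[E_aw_a|_{x_a=\xi}=\prod_{c\sim a}\frac{z_a/z_c}{1-v^{-1}z_a/z_c},\]
the powers of $v$ on the right are now bounded above, while those on the left are bounded below. So both sides are Laurent polynomials in $v$, and on the right $E_aw_a|_{x_a=\xi}$ agrees with $E_a$ times the expansion of $\prod_{c\sim a}(t_{ac}-\xi)^{-1}$ in $v^{-1}$.

We have $-v(t_{ac}-\xi)=(1-vz_a/z_c)(1-vz_c/z_a)$. Hence the numerator of the $H$-term of~\eqref{E:R} is divisible by $\prod_{a\notin H}E_a$. For this term, each cell therefore contributes a Laurent polynomial in $v$ with admissible coefficients, and we may apply~\eqref{E:Jump} to all $a\notin H$ before multiplying the cells together. Let $J\subseteq N\setminus H$ be the set of $a$ for which we take the second term. An edge inside $J$ is left with the factor $(t_{ac}-\xi)^{-1}$, and for an edge with one end in $J$ the factors $t_{ac}-\xi$ cancel. Summing over $H\subseteq N\setminus J$ and using~\eqref{E:R} gives the formula. Divisibility by $v$ holds because $R_N$ vanishes at $\xi=\infty$.
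\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Put
\[\Pi_{\bn}=\frac1{\bn!}\langle R_N\rangle^+_N,\qquad
\Xi_{\bn}=\frac{(v-v^{-1})^{|N|}}{\bn!}\Big\langle\prod_{\text{edges}}(t_{ac}-\xi)^{-1}\Big\rangle^{N,-}_\emptyset.\]
In the $J$-term of Proposition~\ref{P:Jump}, the factors $(t_{ac}-x_a)^{-1}$ with $a\notin J$ and $c\in J$ are the contractions in~\eqref{E:MM}. They belong to $\sM_J\sM_{N\setminus J}$ if $r=2$, and to $\sM_{N\setminus J}\sM_J$ if $e=2$. By homogeneity in the variables of $J$, only one homogeneous component of their product contributes to a given entry, and that component is a polynomial. So the $J$-term is a product of two matrices. Summing over $J$ gives
\[\Pi_{\bn}=\sum_{\bn'+\bn''=\bn}\Xi_{\bn'}\overline{\Pi_{\bn''}}\quad(r=2),\qquad
\Pi_{\bn}=\sum_{\bn'+\bn''=\bn}\overline{\Pi_{\bn''}}\,\Xi_{\bn'}\quad(e=2).\]

If $r=2$, then $\sum\Xi_{\bn}=\Theta_{1,1}=\Psi$. So $\sum\Pi_{\bn}$ satisfies~\eqref{E:P} and equals $\sP$.

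If $e=2$, then $\sum(-1)^{|N|}\Xi_{\bn}=\overline\Psi=\Psi^{-1}$ by Proposition~\ref{P:e2}. So $\Pi'=\sum(-1)^{|N|}\Pi_{\bn}$ satisfies $\Pi'\Psi=\overline{\Pi'}$, and $\sP=(\Pi')^{-1}$ by~\eqref{E:P}. It remains to compute this inverse. By~\eqref{E:MM} and the same homogeneity argument,
\[\langle\varphi\rangle_J\langle\varphi'\rangle_{J'}=\langle\varphi*\varphi'\rangle_{J\sqcup J'},\qquad\text{where }
\varphi*\varphi'=\varphi\varphi'\prod_{a\in J,\ c\in J',\ a\sim c}(t_{ac}-x_c).\]
So it suffices to prove, for $N\neq\emptyset$, that
\[\sum_{J\subseteq N}(-1)^{|N\setminus J|}R'_J*R_{N\setminus J}=0.\]
By induction, this also shows that $R'_N$ has no poles at $x_a=x_c$. Concatenate each ordering of $J$ with the reverse of each ordering of $N\setminus J$. The terms which give the same ordering of $N$, say $1,\dots,n$, have the same numerator. Put $x_0=x_{n+1}=\xi$. The term with $|J|=s$ is this numerator times $(x_s-x_{s+1})/\prod_{s'=0}^n(x_{s'}-x_{s'+1})$, and these terms sum to zero.
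\end{proof}

If the graph on $N$ is a forest, then $A_H=0$ for $H\neq\emptyset$, since each non-empty subgraph has fewer edges than vertices. In that case $R_N=\prod_{\text{edges}}(t_{ac}-\xi)/\prod_a(\xi-x_a)$. When $e=r=2$ there are no edges, and we can evaluate the integral. Take two further alphabets $A$ and $A'$, with the Hall inner product $(\ ,\ )$, and put $\varphi_m=\sum_{t-s=m}\se_s[A]\sh_t[A']$.

\begin{corollary}\label{C:Pf}
Let $e=r=2$, suppose that~\eqref{E:n} holds with $n^1_1=n\geq1$, and let $\delta=\dd^1_1(\bmu)-\dd^0_1(\bmu)$. Then $\sP_{\btau\bmu}=0$ unless $\tau^0_0=\mu^0_0$ and $\BB_{2n}(\tau^1_1)=\BB_0(\mu^1_1)\sqcup\{m_1>\dots>m_{2n}\}$. In that case
\[\sP_{\btau\bmu}=(-1)^{\ell+|\tau^1_1|-|\mu^1_1|}\Big(\Pf\big(v^{m_a-m_c}\varphi_{m_a+m_c+\delta+1}\big)_{a<c}\,,\ \sS_{\tau^0_1/\mu^0_1}[A]\,\sS_{\mu^1_0/\tau^1_0}[A']\Big),\]
where $\ell$ is the number of pairs $(a,y)$ with $y\in\BB_0(\mu^1_1)$ and $y>m_a$.
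\end{corollary}

\begin{proof}
The Vandermonde determinant of $U=U^1_1$ is $\Delta_N\prod z_a^{2n-1}(u_a-u_a^{-1})$. By Bernstein's formula~\cite[I.5, Example~29]{Mac}, its product with $\sum_\nu\sS_{\tau^1_1/\nu}[U]\sS_{\mu^1_1/\nu}[-U^*]$ is $(-1)^\ell$ times the alternant of $U$ with exponents $m_1,\dots,m_{2n}$, and is zero if there are no such $m_a$. Expand the alternant along the pairs of letters $z_au_a^{\pm1}$. After integration, a pair of exponents $m>m'$ assigned to $a$ gives $v^{m-m'}z_a^{m+m'+\delta+1}$. Taking the constant term against the two remaining skew Schur functions replaces $z_a^m$ by $\varphi_m$. Each perfect matching of the exponents occurs $n!$ times.
\end{proof}

\begin{ex}
Let $e=r=2$, $\mc=(0,0)$ and $\bmu=((4,3,2,1),\emp)$, so that $\delta=-4$. For $n=1$ the multicore is $((2,1),(2,1))$. The non-zero entries $\sP_{\btau\bmu}$ are $v$, $-v^2$, $v^3$ and $v$, for $(\tau^0_1,\tau^1_1)$ equal to $((1^2),\emp)$, $((1),(1))$, $(\emp,(2))$ and $(\emp,(1^2))$ respectively. For $n=2$ the Pfaffian is $v^2\varphi_2\varphi_{-2}-v^4\varphi_1\varphi_{-1}+v^4\varphi_0^2$, with constant term $v^4$. Theorem~\ref{T:A} gives
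\[G(\bmu)=s_{\bmu}+\sum_{m=1}^3v^m\big(s_{(\nu_m,(2,1))}+s_{((2,1),\nu_m)}\big)+v^4s_{(\emp,(4,3,2,1))},\]
where $\nu_1=(4,3)$, $\nu_2=(4,1^3)$ and $\nu_3=(2^3,1)$. This agrees with a direct computation of $f_1^{(4)}f_0^{(3)}f_1^{(2)}f_0\,s_{(\emp,\emp)}$.
\end{ex}

\subsection{The cyclotomic $q$-Schur algebra and characteristic $p$}\label{SS:Schur}
We now set $v=1$ and identify $s_{\bla}$ with the class of $\Delta^{\bla}$. The projective cover of $L^{\bmu}$ has class $P^{\bmu}=\sum_{\bla}h_{\bla\bmu}s_{\bla}$. Call a vector projective if it is a sum of such classes. We use three known facts.
\begin{itemize}
\item $P^{\bmu}=\sum_{\btau}a_{\btau\bmu}G(\btau)$, where the adjustment matrix $(a_{\btau\bmu})$ has non-negative integer entries; see~\cite[Section~3.4]{Lyle}.
\item If $|\la^{(0)}|=|\mu^{(0)}|$, then $h_{\bla\bmu}=h_{\la^{(0)}\mu^{(0)}}h_{\hat\bla\hat\bmu}$~\cite[Corollary~3.15]{BS}.
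\item In a Rouquier block of level $1$ and weight less than $p$, the numbers $h_{\la\mu}$ are the same as in characteristic $0$~\cite[Corollary~3.12]{JLM}.
\end{itemize}

\begin{lemma}\label{L:Proj}
Let $x$ be a projective vector in a block $B$. Suppose that adding $s$ rim hooks of length $e$ to the members of $B$ gives members of a Rouquier block. Then $(-1)^{is}\se_s[Y^0_i]\,x$ is projective for $0\leq i\leq e-1$.
\end{lemma}

\begin{proof}
For a multiset $\mathbf c$ of residues, let $f_{\mathbf c}$ send $s_{\bnu}$ to the sum of the $s_{\bla}$ obtained by adding nodes with residues $\mathbf c$, no two in the same row of a component. We claim that $f_{\mathbf c}$ preserves projective vectors.

Lift the algebras to a complete discrete valuation ring so that they become semisimple over its fraction field. Projective vectors are then the characters of the direct summands of sums of the permutation modules $M^{\bmu}$ of~\cite{DJM}. Take the outer product with the trivial module of the Hecke algebra of $\mathfrak S_{|\mathbf c|}$, and induce. In the labelling of~\cite{DJM}, this sends $M^{\bmu}$ to the permutation module with an extra row of length $|\mathbf c|$ in its last component. So it preserves the class of such summands. The multiplicities in $M^{\bmu}$ count semistandard tableaux, and the characters of the $M^{\bmu}$ span, so on characters it adds a horizontal strip in all ways. This is a vertical strip in our labelling. Projecting onto a block proves the claim.

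Each $f_i^{(s)}$ is of the form $f_{\mathbf c}$, so the lemma for $i\geq1$ follows from~\eqref{E:Lyle}. For $i=0$, let $\mathbf c$ contain each residue $s$ times. Adding a vertical strip moves each bead by at most one position. The members of $B$ satisfy $\hook\leq\dd^k_j$, so every bead on runner $j-1$ has a bead beside it on runner $j$, and can move only if that bead moves. In each component, the number of beads leaving runner $j$ is therefore weakly increasing in $j$. The totals are all equal to $s$, so the moving beads form complete rows. The net effect is to add vertical strips to the partitions $\nu^k_0$. Hence $f_{\mathbf c}$ acts as $\se_s[\sum_kX^k_0]=\se_s[Y^0_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Write $\bla\prec\bmu$ if $(|\bar\la^{(0)}|,\dots,|\bar\la^{(r-1)}|)$ is lexicographically smaller than the corresponding sequence for $\bmu$. Let $\pr$ be the projection onto the span of the $s_{\bla}$ with the same multicore as $\bmu$. We prove the following for $\bmu$ in a Rouquier block, for all $p$ at once, by induction on $r$, starting from the trivial case $r=0$.
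\begin{enumerate}
\item If $h_{\bla\bmu}\neq0$, then $\bla\approx\bmu$ or $\bla\prec\bmu$.
\item $\pr P^{\bmu}$ lies in the span of the $Q(\btau)$ with $\btau\in T(\bmu)$.
\end{enumerate}
Let $\rho$ be the core of $\mu^{(0)}$ and let $\bnu=(\rho,\hat\bmu)$. Both $\bnu$ and $\hat\bmu$ lie in Rouquier blocks. If $h_{\bsig\bnu}\neq0$, then either $|\sigma^{(0)}|<|\rho|$, or $\sigma^{(0)}=\rho$ and $h_{\bsig\bnu}=h_{\hat\bsig\hat\bmu}$. So (1) and (2) hold for $\bnu$ by induction.

Let $x$ be obtained from $P^{\bnu}$ by multiplying by $(-1)^{is}\se_s[Y^0_i]$ once for each column of each $\mu^0_i$, where $s$ is the length of the column. By Lemma~\ref{L:Proj}, $x$ is projective. Multiplication does not change multicores. So every $s_{\bla}$ occurring in $x$ has $\bla\approx\bmu$ or $\bla\prec\bmu$, and $\pr x$ lies in the span of the $Q(\btau)$ with $\btau\in T(\bmu)$.

Suppose that $\bla\trianglerighteq\bmu$ arises in $x$ from a term $s_{\bsig}$ of $P^{\bnu}$. Comparing sizes shows that $\sigma^{(0)}=\rho$ and that all the rim hooks were added to component $0$. Then $\hat\bmu\trianglelefteq\hat\bla=\hat\bsig\trianglelefteq\hat\bmu$, so $\bsig=\bnu$. The coefficient of $s_{\bla}$ may therefore be computed in level $1$. There the product of elementary symmetric functions gives $Q(\mu^{(0)})$ plus terms $Q(\tau)$ with $\tau\triangleleft\mu^{(0)}$, and $Q(\tau)=G(\tau)$ by Theorem~\ref{T:A}. Hence $s_{\bmu}$ occurs in $x$ with coefficient $1$, and no term of $x$ strictly dominates it. It follows that $x-P^{\bmu}$ is projective. This proves (1).

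Now write $x=\sum m_{\btau}G(\btau)$, so that $m_{\btau}\geq a_{\btau\bmu}\geq0$. If $m_{\btau}\neq0$, then $s_{\btau}$ occurs in $x$, so $\btau\prec\bmu$ or $\btau\approx\bmu$. In the first case $\pr G(\btau)=0$, by (1) in characteristic $0$. In the second case $\pr G(\btau)=Q(\btau)$, by Theorem~\ref{T:A}. The $Q(\btau)$ are linearly independent, so $m_{\btau}=0$ for all $\btau\approx\bmu$ outside $T(\bmu)$. Therefore
\[\pr P^{\bmu}=\sum_{\btau\in T(\bmu)}a_{\btau\bmu}Q(\btau),\]
which proves (2).

The function $\omega$ is constant on $T(\bmu)$, so Lemma~\ref{L:Q} gives $g_{\bsig\btau}=\delta_{\bsig\btau}$ for $\bsig,\btau\in T(\bmu)$. Hence $a_{\btau\bmu}=h_{\btau\bmu}$ for $\btau\in T(\bmu)$. This is the first equality of the theorem, and the second follows from the product formula of~\cite{BS}. If each $\mu^{(k)}$ has weight less than $p$, then $h_{\tau^{(k)}\mu^{(k)}}=g_{\tau^{(k)}\mu^{(k)}}(1)=\delta_{\tau^{(k)}\mu^{(k)}}$, which gives the last statement.
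\end{proof}

\subsection{Open questions}\label{SS:Open}
We have not found a closed formula like that of Theorem~\ref{T:B} when $e\geq3$ and $r\geq3$. There is a natural candidate for the kernel, which treats horizontal edges between cells as in $R_N$ and vertical edges as in $R'_N$. However, the cells no longer form a path and the proof of Lemma~\ref{L:Finite} fails, so we do not know how to define its constant term.

The example above shows that $\sP$ can have negative coefficients, although the $d_{\bla\bmu}(v)$ do not. It would be interesting to have a formula without cancellation, at least for $r=2$.

Finally, our results for different multicores require $p=0$. For $p>0$, Theorem~\ref{T:C} reduces the entries $a_{\btau\bmu}$ of the adjustment matrix with $\btau\approx\bmu$ to level $1$, but the other entries remain unknown.

\end{document}
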